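\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]

\def\R{\mathbb R}
\def\pt{\partial}
\def\e{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Two-point estimates via Lipschitz envelopes]{Two-point estimates via Lipschitz envelopes for elliptic equations on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-point estimate of Andrews and Xiong for viscosity solutions of isotropic elliptic equations on compact manifolds. After a change of dependent variable, the upper and lower $1$-Lipschitz envelopes of a solution satisfy opposite inequalities for the ordinary Laplacian, and the estimate follows by comparing both with one solution of Poisson's equation on a ball. The maximum principle for semicontinuous functions is not used. We also show that a stability property of the barrier, used tacitly in the original proof, cannot be omitted.
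\end{abstract}

\maketitle

\section{Introduction}

On a compact connected Riemannian manifold $(M^n,g)$, with empty boundary unless we say otherwise, let $u$ be a viscosity solution of
\begin{equation}\label{eq-G}
\alpha(u,|Du|)\,u_{\nu\nu}+\beta(u,|Du|)\,(\Delta u-u_{\nu\nu})+q(u,|Du|)=0,
\end{equation}
where $u_{\nu\nu}=D^2u(Du,Du)/|Du|^2$. As in \cite{AX19}, the operator is required to be continuous in $(u,Du,D^2u)$, with $\alpha,\beta\geq0$ and with $\beta(s,t)>0$ when $t>0$. In particular the coefficients are continuous for $t>0$. (If $n=1$ we take $\beta=1$.)

By a \emph{barrier} we mean a $C^2$ function $\varphi:[a,b]\to\R$ with $\varphi'>0$ whose image contains that of $u$. We write $\psi$ for its inverse and put
\begin{equation}\label{eq-H}
H=-\frac{\alpha(\varphi,\varphi')\varphi''+q(\varphi,\varphi')}{\varphi'\beta(\varphi,\varphi')}\quad\text{on }[a,b].
\end{equation}
The barrier is \emph{strict} if $H$ is strictly increasing. It is \emph{stable} if, on the image of $u$, $\psi$ is a pointwise limit of inverses of strict barriers. Our subject is the main theorem of Andrews and Xiong \cite[Theorem~1]{AX19}:

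\begin{thm}\label{thm1}
Suppose that $\Ric\geq0$ and that $u$ solves \eqref{eq-G} in the viscosity sense. Let $\varphi$ be a barrier with $\varphi(a)=\inf u$, $\varphi(b)=\sup u$ and
\begin{equation}\label{eq-ode}
\alpha(\varphi,\varphi')\varphi''+q(\varphi,\varphi')=0\quad\text{on }[a,b].
\end{equation}
If $\varphi$ is stable, then
\begin{equation}\label{eq-main}
\psi(u(y))-\psi(u(x))\leq d(x,y)\quad\text{for all }x,y\in M.
\end{equation}
Stability is automatic when $\alpha(\varphi,\varphi')>0$ on $[a,b]$ and every solution of \eqref{eq-ode} with the initial data of $\varphi$ at $a$ agrees with $\varphi$ on their common interval.
\end{thm}

Stability is not listed as a hypothesis in \cite{AX19}, whose arXiv version we refer to throughout. However, the proof there begins by taking it for granted, and without it the statement is false, even for $\alpha=\beta=1$ (Section~\ref{sec5}). Thus Theorem~\ref{thm1} includes every case in which the original argument applies.

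Since \eqref{eq-main} says that $\psi\circ u$ is $1$-Lipschitz, it contains a gradient bound:

\begin{corr}
In the situation of Theorem~\ref{thm1}, $u$ is Lipschitz, and $|Du|\leq\varphi'(\psi(u))$ wherever $u$ is differentiable.
\end{corr}

The prototype is the inequality $|Du|^2\leq2Q(u)$ for $\Delta u=Q'(u)$, $Q\geq0$, found by Modica \cite{Mod85} for bounded solutions on $\R^n$. On $M$ it follows by taking $\varphi'=\sqrt{2Q(\varphi)+\eta}$ and letting $\eta\downarrow0$; the first integral supplies the required uniqueness. Modica's inequality was extended to quasilinear variational equations by Caffarelli, Garofalo and Segala \cite{CGS94}, and to compact manifolds in, for instance, \cite{FV11}. Those proofs differentiate the equation. Andrews and Xiong reach general $\alpha,\beta,q$ and merely continuous $u$ by applying the maximum principle for semicontinuous functions \cite[Theorem~3.2]{CIL92} on $M\times M$. That principle rests on Alexandrov's theorem and Jensen's lemma. It is also the basis of the parabolic estimates in \cite{LW17}, and of the later treatments of viscosity solutions that we know, namely \cite[Section~9]{LTW20} and the related work \cite{JL25}.

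Our proof does without it. Put $w=\psi\circ u$ and consider the envelopes
\begin{equation}\label{eq-env}
U(x)=\max_{y\in M}\{w(y)-d(x,y)\},\qquad V(x)=\min_{y\in M}\{w(y)+d(x,y)\}.
\end{equation}
A test function for $U$ can be carried along a geodesic to a test function for $w$, which then grows linearly with slope one in the direction of its gradient. On such a function the equation sees only the Laplacian. The definition of a viscosity solution therefore gives
\[
\Delta U\geq H(U)\ \text{ where }U>w,\qquad \Delta V\leq H(V)\ \text{ where }V<w.
\]
If \eqref{eq-main} fails, then $U-V$ has a positive maximum at a point where both inequalities are available, and for a strict barrier this is impossible. The only result from PDE theory that we need is the solvability of Poisson's equation on a ball. There are no closures of semijets, no smooth majorant of the distance on $M\times M$, and no block matrix inequalities.

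Several of the ingredients are borrowed. The passage to strict barriers and the choice of variation fields are from \cite{AX19}. The envelopes \eqref{eq-env} are classical; see \cite{McS34}. Support functions built from the second variation go back at least to Wu \cite{Wu79}. The closest precedent for our key step is the principle that, under a lower Ricci bound, convolution with the distance propagates Laplacian bounds. It was developed by Mondino and Semola \cite{MS21}, following ideas of Caffarelli--C\'ordoba and Petrunin. Playing two distance-like functions against each other along a geodesic is the method of the splitting theorem \cite{CG71} and of Petersen and Wilhelm's approach to Frankel's theorem \cite{PW03}. In a similar spirit, Armstrong and Smart \cite{AS10} used maxima over balls to avoid the same machinery for the infinity Laplacian. What we add is the observation that the envelopes reduce the whole class \eqref{eq-G} to the Laplacian, and the resulting proof of \eqref{eq-main}.

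Inserting a weight in one formula gives the second theorem of \cite{AX19} as well. Here no stability assumption is needed.

\begin{thm}\label{thm2}
Let $n\geq2$ and $\Ric\geq(n-1)\kappa g$ with $\kappa<0$. Let $u$ be a viscosity solution of \eqref{eq-G} on $M$. We allow $M$ to have a locally convex boundary, on which $u$ then satisfies the Neumann condition. Let $\varphi$ be a barrier such that $\varphi(s)$ solves \eqref{eq-G} on a warped product $(N^{n-1}\times[a,b],\,ds^2+\rho(s)^2g^N)$ with $\Ric(\pt_s,\pt_s)=(n-1)\kappa$ and $\rho'/\rho$ strictly increasing. Then \eqref{eq-main} holds.
\end{thm}

Section~\ref{sec2} fixes terminology and records two classical facts. Theorem~\ref{thm1} is proved in Section~\ref{sec3}, and Theorem~\ref{thm2} in Section~\ref{sec4}. Section~\ref{sec5}, which neither proof needs, examines what happens without stability.

\section{Preliminaries}\label{sec2}

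\subsection{Inequalities in the viscosity sense}

Write $F[h]$ for the left side of \eqref{eq-G} evaluated on a $C^2$ function $h$. A continuous function $u$ is a viscosity solution if $F[h](x)\geq0$ whenever $h$ touches $u$ from above at $x$, and $F[h](x)\leq0$ whenever $h$ touches $u$ from below at $x$. Here $h$ need only be defined near $x$.

Likewise, for continuous $U$, the statement $\Delta U\geq f$ means that $\Delta h(x)\geq f(x)$ whenever $h$ is $C^2$ and $U-h$ has a local maximum at $x$. Strict inequalities are read in the same way, and upper bounds are defined using local minima.

\subsection{A maximum principle for the Laplacian}

On a small coordinate ball $B$, the equation $\Delta h=\lambda$, with $\lambda$ constant and with prescribed continuous boundary values, has a solution $h\in C^2(B)\cap C(\bar B)$ \cite[Theorem~6.13]{GT83}. This has a familiar consequence.

\begin{lem}\label{lem-max}
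Let $U,V$ be continuous near an interior point $m$, and satisfy $\Delta U>\lambda$ and $\Delta V<\lambda$ there for some constant $\lambda$. Then $U-V$ does not have a local maximum at $m$.
\end{lem}

\begin{proof}
Otherwise, after adding a constant to $V$, we have $U\leq V$ on a small closed ball $\bar B$ about $m$, with equality at $m$. Solve $\Delta h=\lambda$ in $B$ with $h=U$ on $\pt B$. By hypothesis $U-h$ has no local maximum in $B$, and $V-h$ has no local minimum in $B$. As $U=h\leq V$ on $\pt B$, it follows that $U<h<V$ in $B$. This is false at $m$.
\end{proof}

\subsection{Variation of arclength}

Let $\gamma:[0,l]\to M$ be a unit speed geodesic, and let $e_1,\dots,e_n=\gamma'$ be a parallel orthonormal frame along it. Subscripts on functions will denote covariant derivatives in this frame. For smooth $f$ and $i<n$, the length $L_i(\tau)$ of the curve $s\mapsto\exp_{\gamma(s)}(\tau f(s)e_i(s))$ satisfies
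\begin{equation}\label{eq-var}
L_i'(0)=0,\qquad \sum_{i<n}L_i''(0)=\int_0^l\big((n-1)(f')^2-f^2\Ric(e_n,e_n)\big)\,ds.
\end{equation}
These are the usual variation formulae. The second has no boundary term because the curves $s=\text{constant}$ are geodesics.

\section{Manifolds of nonnegative Ricci curvature}\label{sec3}

The substance of Theorem~\ref{thm1} is the estimate for strict barriers, which requires nothing further of the coefficients.

\begin{thm}\label{thm-strict}
If $\Ric\geq0$ and $u$ is a viscosity solution of \eqref{eq-G}, then \eqref{eq-main} holds for every strict barrier.
\end{thm}

Let us first deduce Theorem~\ref{thm1}. Inequality \eqref{eq-main} passes to pointwise limits, so it holds for stable barriers. For the last assertion of the theorem we consider, as in \cite{AX19}, the problem
\begin{gather*}
\alpha(\varphi_\delta,\varphi_\delta')\varphi_\delta''+q(\varphi_\delta,\varphi_\delta')=-\delta s\,\varphi_\delta'\,\beta(\varphi_\delta,\varphi_\delta'),\\
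\varphi_\delta(a)=\varphi(a),\qquad\varphi_\delta'(a)=\varphi'(a),
\end{gather*}
for $\varphi_\delta=\varphi_\delta(s)$. On the open part of the phase plane where $\varphi_\delta'>0$ and $\alpha>0$, this is a first order system with continuous right side, so it is solvable by Peano's theorem. When continuous right sides converge locally uniformly, noncontinuable solutions with fixed initial data subconverge to a noncontinuable solution of the limit system, uniformly on compact subsets of its interval of existence \cite[Chapter~II, Theorem~3.2]{Har64}. By uniqueness, the limit as $\delta\downarrow0$ extends $\varphi$ to some $[a,b']$ with $b'>b$, and its value at $b'$ exceeds $\sup u$. Hence, for small $\delta$ in the subsequence, $\varphi_\delta$ is a barrier on $[a,b']$ with $H(s)=\delta s$, and the inverses converge to $\psi$. So $\varphi$ is stable.

We turn to Theorem~\ref{thm-strict}. Given a barrier, let $w=\psi\circ u$ and define $U,V$ by \eqref{eq-env}. These two functions are $1$-Lipschitz, and $a\leq V\leq w\leq U\leq b$. The equation and the curvature enter only through the next lemma.

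\begin{lem}\label{lem-env}
If $\Ric\geq0$ and $H$ is nondecreasing, then
\[
\Delta U\geq H(U)\ \text{ on }\{U>w\},\qquad \Delta V\leq H(V)\ \text{ on }\{V<w\}.
\]
\end{lem}

\begin{proof}
Let $h$ touch $U$ from above at a point $x$ with $U(x)>w(x)$. Choose $y$ with $U(x)=w(y)-l$, where $l=d(x,y)>0$. Let $\gamma:[0,l]\to M$ be a minimizing geodesic from $x$ to $y$, extended slightly at both ends. For small $s$ of either sign,
\[
h(\gamma(s))\geq U(\gamma(s))\geq w(y)-(l-s)=h(x)+s.
\]
Moreover $|Dh(x)|\leq1$, because $h\geq U\geq h(x)-d(x,\cdot)$ near $x$. Therefore
\begin{equation}\label{eq-h}
Dh(x)=e_n,\qquad h_{nn}(x)\geq0.
\end{equation}

We now carry $h$ to $y$. For small $\xi\in\R^{n-1}$ put
\begin{equation}\label{eq-E}
E(\xi,s)=\exp_{\gamma(s)}\Big(\sum_{i<n}\xi_ie_i(s)\Big).
\end{equation}
Near $(0,l)$ this is a coordinate system, whose axes are mutually orthogonal geodesics through $y$. Define a $C^2$ function $\Phi$ near $y$ by
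\[
\Phi(E(\xi,t))=h(E(\xi,0))+\int_0^t|\pt_sE(\xi,s)|\,ds.
\]
It touches $w$ from above at $y$, since $\Phi(y)=U(x)+l=w(y)$ and
\[
w(E(\xi,t))\leq U(E(\xi,0))+d\big(E(\xi,0),E(\xi,t)\big)\leq\Phi(E(\xi,t)).
\]
Along the last axis, $\Phi(\gamma(t))=h(x)+t$. Along the others we use \eqref{eq-var} with $f=1$, together with \eqref{eq-h}. At $y$ this gives $D\Phi=e_n$, $\Phi_{nn}=0$ and
\begin{equation}\label{eq-transport}
\Delta\Phi(y)=\sum_{i<n}h_{ii}(x)-\int_0^l\Ric(e_n,e_n)\,ds\leq\Delta h(x).
\end{equation}

Extend $\varphi$ slightly beyond $[a,b]$ as an increasing $C^2$ function. Then $\varphi\circ\Phi$ touches $u$ from above at $y$, so
\[
0\leq F[\varphi\circ\Phi](y)=\alpha(\varphi,\varphi')\varphi''+\beta(\varphi,\varphi')\varphi'\,\Delta\Phi(y)+q(\varphi,\varphi'),
\]
with $\varphi$ and its derivatives evaluated at $w(y)$. By \eqref{eq-H} this reads
\begin{equation}\label{eq-test}
\Delta\Phi(y)\geq H(w(y)).
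\end{equation}
Since $w(y)>U(x)$, \eqref{eq-transport} and \eqref{eq-test} give $\Delta h(x)\geq H(U(x))$.

For the second inequality, apply the first to $-u$, which solves an equation of the same form, with the barrier $-\varphi(-s)$. This replaces $w$, $U$ and $H(s)$ by $-w$, $-V$ and $-H(-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-strict}]
Suppose that $w(y)-w(x)-d(x,y)$ has a positive maximum $\e$, attained at $(x_0,y_0)$. Join $x_0$ to $y_0$ by a minimizing geodesic $\gamma_0$. For all $x,y,z$ the triangle inequality gives
\[
\big(w(y)-d(z,y)\big)-\big(w(x)+d(z,x)\big)\leq\e,
\]
with equality if $(x,y)=(x_0,y_0)$ and $z\in\gamma_0$. Thus $U-V\leq\e$ on $M$, with equality all along $\gamma_0$.

At $x_0$ we have $U-w\geq\e$. At $y_0$ we have $w-V\geq\e$, and hence $U-w=0$. So at some point $m\in\gamma_0$,
\[
U(m)=c+\e/2,\qquad V(m)=c-\e/2,\qquad\text{where }c=w(m).
\]
Near $m$ we then have $V<w<U$ and $V<c<U$, and Lemma~\ref{lem-env} yields
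\[
\Delta U\geq H(U)>H(c),\qquad \Delta V\leq H(V)<H(c).
\]
But $U-V$ is maximal at $m$, which contradicts Lemma~\ref{lem-max}.
\end{proof}

\section{Manifolds with a negative lower bound on the Ricci curvature}\label{sec4}

Here we prove Theorem~\ref{thm2}. On the warped product we have $\Ric(\pt_s,\pt_s)=-(n-1)\rho''/\rho$, and the Hessian of $\varphi(s)$ has eigenvalues $\varphi''$ along $\pt_s$ and $\varphi'\rho'/\rho$ along $N$. The hypotheses therefore say that $\varphi$ is a strict barrier with
\[
H=(n-1)\rho'/\rho,\qquad\rho''+\kappa\rho=0,\qquad\rho>0.
\]

\subsection{Manifolds without boundary}

It suffices to recover the conclusion of Lemma~\ref{lem-env}, since the proof of Theorem~\ref{thm-strict} then applies as it stands. In \eqref{eq-E} replace $e_i(s)$ by $f(s)e_i(s)$, where $f(s)=\rho(U(x)+s)$. As $s$ runs over $[0,l]$, the argument of $\rho$ runs over $[U(x),w(y)]\subset[a,b]$, so $f>0$. The only step affected is \eqref{eq-transport}. Using \eqref{eq-var} and $(ff')'=(f')^2-\kappa f^2$, we obtain instead
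\begin{align*}
f(l)^2\Delta\Phi(y)&\leq f(0)^2\Delta h(x)+(n-1)ff'\big|_0^l\\
&=f(0)^2\big(\Delta h(x)-H(U(x))\big)+f(l)^2H(w(y)).
\end{align*}
With \eqref{eq-test}, this again gives $\Delta h(x)\geq H(U(x))$. The inequality for $V$ follows by the same symmetry as before, with $\rho(-s)$ in place of $\rho(s)$.

\subsection{Manifolds with boundary}

The Neumann condition is taken in the viscosity sense \cite[Section~7]{CIL92}. At a boundary point it requires $F[h]\geq0$ for upper test functions with positive outward derivative, and $F[h]\leq0$ for lower test functions with negative outward derivative. We regard $M$ as a domain in a slightly larger manifold, and use two standard consequences of convexity \cite[Theorem~1.3 and Proposition~3.2]{BCGS11}. Any two interior points, and by passing to limits any two points, are joined by a minimizing geodesic in $M$. A geodesic arriving at $\pt M$ from the interior does so transversally.

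The conclusion of Lemma~\ref{lem-env} persists at interior points $x$. Indeed $\gamma$ can meet $\pt M$ only at $y$, and then transversally. So the curves defining $\Phi$ lie in $M$ whenever their endpoints do. If $y\in\pt M$, then $\varphi\circ\Phi$ has positive outward derivative there, and \eqref{eq-test} still holds.

It remains to treat the case where the point $m$ in the proof of Theorem~\ref{thm-strict} lies on $\pt M$. Take collar coordinates $(x',r)$ centred at $m$, with $r$ the distance to $\pt M$. Choose a half ball $\Omega=\{|x'|^2+r^2\leq\sigma^2,\ r\geq0\}$ on which $V<w<U$, $V<c$ and $U\geq c+\e/4$. Put
\[
\tilde U=U+\eta\,(\sigma r/2-|x'|^2-r^2).
\]
Since $H(c+\e/4)>H(c)$, for small $\eta>0$ we have $\Delta\tilde U>H(c)$ and $\Delta V<H(c)$ in the interior of $\Omega$. By Lemma~\ref{lem-max}, the maximum of $\tilde U-V$ over $\Omega$ is not attained there. Nor is it attained on the hemisphere, where $\tilde U-V<\e=(\tilde U-V)(m)$.

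Finally, let $x=(x',0)$ with $|x'|<\sigma$. Let $\gamma$ be a minimizing geodesic from $x$ to a point $y\neq x$ realizing $U(x)$. Push $\gamma$ inward by the flow of $\chi\pt_r$, where $\chi\geq0$ is a cutoff equal to $1$ near $x$ and to $0$ near $y$. The first variation of its length is $-\langle\gamma'(0),\pt_r\rangle\leq0$. Hence $U(x',r)\geq U(x)-o(r)$, and in the same way $V(x',r)\leq V(x)+o(r)$. So
\[
(\tilde U-V)(x',r)\geq(\tilde U-V)(x)+\eta\sigma r/2-o(r),
\]
and the maximum is not attained at $x$ either. This contradiction proves Theorem~\ref{thm2}. \qed

\section{Barriers without stability}\label{sec5}

\subsection{Two examples}

Let $u=\sin x_1$ on the flat torus $(\R/2\pi\mathbb Z)^n$. In each example below, every hypothesis stated in \cite[Theorem~1]{AX19} holds, but \eqref{eq-main} fails. In the first $\alpha$ vanishes, and in the second \eqref{eq-ode} lacks uniqueness.

\begin{exam}
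Take $\alpha=q=0$ and $\beta(s,t)=t^2$. Then $u$ solves \eqref{eq-G}, and $\varphi(s)=s/2$ solves \eqref{eq-ode} on $[-2,2]$. However $\psi\circ u=2\sin x_1$ is not $1$-Lipschitz.
\end{exam}

\begin{exam}
Take $\alpha=\beta=1$ and $q(s,t)=s-3s\,|s^2+t^2-1|^{2/3}$. Since $u^2+|Du|^2=1$, the function $u$ solves \eqref{eq-G}. The polynomial
\[
P(s)=1-s^2+(s^2-\tfrac14)^3
\]
is positive on $[-1,1]$, so $\varphi'=\sqrt{P(\varphi)}$ defines a barrier running from $-1$ to $1$. It satisfies
\[
\varphi''=\tfrac12P'(\varphi)=-\varphi+3\varphi(\varphi^2-\tfrac14)^2=-q(\varphi,\varphi').
\]
Where $u=0$ we have $|Du|=1>\sqrt{63/64}=\varphi'(\psi(0))$.
\end{exam}

\subsection{A local splitting}

The product structure in these examples is no accident.

\begin{prop}
Assume the hypotheses of Theorem~\ref{thm1} other than stability. If \eqref{eq-main} fails, then some nonempty open subset of $M$ carries a parallel unit vector field $X$, with $\Ric(X,X)=0$. In particular, stability is unnecessary when $\Ric$ is positive definite on a dense set.
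\end{prop}

\begin{proof}
Choose $\e$ and $m$ as in the proof of Theorem~\ref{thm-strict}; that choice did not use strictness. Now $H=0$, so Lemma~\ref{lem-env} gives $\Delta U\geq0$ and $\Delta V\leq0$ on a small coordinate ball $B$ centred at $m$. Let $h$ and $\tilde h$ be harmonic in $B$, with boundary values $U$ and $V+\e$ respectively. Comparing $U$ and $V+\e$ with functions of Laplacian $-\eta$ and $\eta$ as in Lemma~\ref{lem-max}, and letting $\eta\downarrow0$, we get
\[
U\leq h\leq\tilde h\leq V+\e\quad\text{in }B.
\]
Equality holds at $m$, so $h=\tilde h$ by the strong maximum principle, and $U=V+\e$ on $\pt B$. The same is true for every smaller concentric ball. Hence $U=V+\e=h$ in $B$. Now \eqref{eq-h} shows that $|Dh|=1$ in $B$, and Bochner's formula gives $|D^2h|^2+\Ric(Dh,Dh)=0$. Take $X=Dh$.
\end{proof}

\end{document}
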